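\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{{\mathrm i}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\nq}{\mathfrak{q}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Exponentially accurate asymptotics for a log gas]{Exponentially accurate asymptotics for a log gas in the bulk scaling limit in an external potential of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_s$ be the sine kernel operator on $L^2(-1,1)$ and let $\gamma=1-\e^{-2v}$. Bothner, Deift, Its and Krasovsky proved that the Basor--Widom formula for $\det(I-\gamma K_s)$ holds with error $\cO((v+v^3)/s)$ when $0\le v<s^{1/3}$. We obtain the complete large $s$ expansion of this determinant, with factorial bounds on all remainders, in three overlapping regions that cover all $\gamma\in\mathbb C$. Truncating after a number of terms proportional to $s$ gives a relative error $\cO(\e^{-cs})$ for all real $\gamma\le1$, with an absolute constant $c>0$.
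\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $K_s$ be the operator on $L^2(-1,1)$ with kernel $\frac{\sin s(x-y)}{\pi(x-y)}$. We study
\begin{equation}\label{D}
D(s,v)=\det(I-\gamma K_s)=\sum_{n\ge0}p_n(s)\e^{-2nv},\qquad \gamma=1-\e^{-2v},
\end{equation}
as $s\to+\infty$, allowing $\gamma$ to depend on $s$ in an arbitrary way. Here $p_n(s)$ is the probability that the sine process of unit density has $n$ points in an interval of length $2s/\pi$, and $2v$ is an external potential acting on that interval. For fixed $v$ the answer is classical. If $v=+\infty$, then \cite{Kr,E,DIKZ}
\begin{equation}\label{gap}
p_0(s)=c_0s^{-\frac14}\e^{-\frac{s^2}{2}}\big(1+\cO(s^{-1})\big),\qquad \ln c_0=\tfrac1{12}\ln2+3\zeta'(-1).
\end{equation}
If $0\le v<\infty$, then \cite{BW,BB}, with $G$ the Barnes function,
\begin{equation}\label{BW}
D(s,v)=B(v,s)\big(1+\cO(s^{-1})\big),\qquad B(v,s)=\e^{-\frac{4vs}{\pi}}(4s)^{\frac{2v^2}{\pi^2}}G^2\Big(1+\frac{\im v}{\pi}\Big)G^2\Big(1-\frac{\im v}{\pi}\Big).
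\end{equation}
Bothner, Deift, Its and Krasovsky showed that $v$ may grow slowly in this formula.

\begin{theo}[\cite{BDIK2}, Theorem 1.2]\label{old}
Let $r(s,v)=\ln D(s,v)-\ln B(v,s)$. Then $|r(s,v)|\le c_1v/s+c_2v^3/s$ for large $s$ and $0\le v<s^{1/3}$, with absolute constants $c_1,c_2$.
\end{theo}

For larger $v$, Dyson \cite{Dy} predicted oscillations described by a theta function. A formula of this kind is proved in \cite{BDIK1} for $0<v\le(1-\delta)s$. Its error is $\cO(s^{-1/4}\ln s)$ and its constant term contains an unevaluated integral. The review \cite{BDIK3} describes an extension to all $v\ge0$ with error $o(1)$. For negative $\gamma$, Azimifard \cite{Az} proved \eqref{BW} in the window $-A\ln s\le v\le0$, with error $\cO((1+|v|)^4s^{-1}\ln^2s)$. All these results stop at the constant term. Higher terms have been studied for bounded $v$. Following \cite{KKMST}, Ivanov, Abanov and Cheianov \cite{IAC} conjectured that the full expansion is the sum, over the shifts $v\mapsto v+\im\pi k$, of $B(v,s)$ times a single power series in $1/s$.

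We find all terms of the expansion for all $v$, with remainder bounds strong enough to give exponential accuracy. For $z>0$ put
\begin{equation}\label{per}
\kappa_0(z)=\int_0^\infty\bigg(1-\sqrt{\frac{z+t^2}{1+t^2}}\bigg)\d t,\qquad
\xi_0(z)=\frac2\pi\int_0^{\min(1,\sqrt z)}\sqrt{\frac{z-x^2}{1-x^2}}\,\d x .
\end{equation}
The function $\kappa_0$ decreases from $1$ to $-\infty$, the function $\xi_0$ increases from $0$ to $\infty$, and $\kappa_0(1)=0$, $\xi_0(1)=2/\pi$. For $z<1$ the quantities $a,\kappa,V$ of \cite{BDIK1,BDIK2} are $\sqrt z,\kappa_0,-\xi_0$. We write $\bK(m)=\int_0^{\pi/2}(1-m\sin^2\theta)^{-1/2}\d\theta$.

\begin{theo}\label{T1}
There are functions $f_0,f_1,\dots$, holomorphic in a common neighborhood of $(-\infty,1)$ and vanishing at $0$, with the following property. Let
\[
F_L(v,s)=B(v,s)\exp\sum_{g=0}^{L-1}s^{2-2g}f_g\Big(\frac vs\Big).
\]
For each $\delta\in(0,1)$ there are $s_0,C>0$ such that
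\begin{equation}\label{main}
\bigg|D(s,v)-\sum_{|k|\le\sqrt s}F_L(v+\im\pi k,s)\bigg|\le\min(1,|v|)\Big(\frac{CL}{s}\Big)^{2L-2}|F_L(v,s)|
\end{equation}
whenever $s\ge s_0$, $\,2\le L\le s/C$, $\,-s/\delta\le\Re v\le(1-\delta)s$ and $|\Im v|\le\pi/2$. With $\kappa=\kappa_0(z)$, the first two coefficients and their behavior as $\kappa\to0$ are
\begin{align}
f_0(\kappa)&=\frac{z-1}2-\kappa\,\xi_0(z)+\frac{4\kappa}\pi-\frac{\kappa^2}{\pi^2}\Big(3+2\ln\frac{4\pi}{|\kappa|}\Big)=-\frac{\kappa^3}{\pi^3}+\cO(\kappa^4),\label{f0}\\
f_1(\kappa)&=\frac13\ln\frac{4\kappa}{\pi(1-z)}-\frac1{12}\ln z-\frac12\ln\frac{2\bK(1-z)}{\pi}=\frac{\kappa^3}{48\pi^3}+\cO(\kappa^4).\label{f1}
\end{align}
\end{theo}

Since $D$ has period $\im\pi$ in $v$, the condition on $\Im v$ is no restriction. The case $L=2$ already extends the bound of Theorem \ref{old} to $v\le(1-\delta)s$ and shows that its term $v^3/s$ is sharp.

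\begin{cor}\label{sharp}
Uniformly for $0\le v\le(1-\delta)s$ we have $r(s,v)=-\dfrac{v^3}{\pi^3s}+\cO\Big(\dfrac{v+v^4}{s^2}\Big)$.
\end{cor}

For the remaining values of $v$, the sum \eqref{D} is dominated by atypical $n$. We expand these terms individually. Let
\[
\lambda_j^\circ=\frac2\pi\bigg(\frac{4^j\,j!^3}{(2j)!\,(2j+1)!}\bigg)^2s^{2j+1}.
\]

\begin{theo}\label{T2}
There are functions $f_g^-$, analytic on $[0,2/\pi)$, and $f_g^+$, analytic on $[0,\pi^2/4)$, with the following property. For each $\delta\in(0,1)$ there are $s_0,C>0$ such that for $s\ge s_0$ and all $L\ge2$:
\begin{enumerate}
\item[(i)] If $0\le n\le(1-\delta)\frac{2s}\pi$, then, with $|R|\le(CL/s)^{2L-2}$,
\[
p_n(s)=c_0s^{-\frac14}\e^{-\frac{s^2}2+2ns}\,\frac{G(1+n)}{(2\pi)^{n/2}(8s)^{n^2/2}}\exp\bigg[\sum_{g=0}^{L-1}s^{2-2g}f_g^-\Big(\frac ns\Big)+R\bigg].
\]
\item[(ii)] If $n\ge(1+\delta)\frac{2s}\pi$, then, with $|R|\le(CL/n)^{2L-2}$,
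\[
p_n(s)=\e^{-\frac{s^2}4}\,\lambda_0^\circ\cdots\lambda_{n-1}^\circ\exp\bigg[\sum_{g=0}^{L-1}n^{2-2g}f_g^+\Big(\frac{s^2}{n^2}\Big)+R\bigg].
\]
\end{enumerate}
Moreover $f_0^-(\xi)=\cO(\xi^3)$ and $f_1^-(0)=0$.
\end{theo}

For fixed $n$, the leading term of (i) is the formula of Basor, Tracy and Widom \cite{BTW}. Let $p_{n,L}(s)$ denote the right hand side of (i) or (ii) with $R=0$. The two theorems combine into a statement with no condition on $\gamma$.

\begin{theo}\label{T3}
There are absolute constants $\delta,\epsilon,c,s_0>0$ such that the following holds for all $s\ge s_0$ and all $\gamma\in\mathbb C$. Write $\gamma=1-\e^{-2v}$ with $|\Im v|\le\pi/2$, where $v=+\infty$ if $\gamma=1$. Let $L=\lfloor\epsilon s\rfloor$ and
\[
\mathcal A(s,v)=\begin{cases}
\sum_{0\le n\le(1-\delta)2s/\pi}\,p_{n,L}(s)\e^{-2nv},&\Re v>s/2,\\[2pt]
\sum_{|k|\le\sqrt s}\,F_L(v+\im\pi k,s),&|\Re v|\le s/2,\\[2pt]
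\sum_{n\ge(1+\delta)2s/\pi}\,p_{n,L}(s)\e^{-2nv},&\Re v<-s/2 .
\end{cases}
\]
Then $|D(s,v)-\mathcal A(s,v)|\le\e^{-cs}D(s,\Re v)$. In particular,
\[
\det(I-\gamma K_s)=\mathcal A(s,v)\big(1+\cO(\e^{-cs})\big)\qquad\text{uniformly for }-\infty<\gamma\le1 .
\]
\end{theo}

We do not determine the best value of $c$. Every coefficient $f_g,f_g^\pm$ can be computed from the polynomial recursion \eqref{rec} through \eqref{fdef}, \eqref{fminus} and \eqref{fplus}. The three expansions are uniform counterparts of the expansions of Painlev\'e V tau functions at $+\infty$, $\im\infty$ and $0$, which are discussed for fixed monodromy data in \cite{LNR}.

\begin{rem}
For fixed $\kappa=v/s\in(0,1)$, the sum in \eqref{main} equals $F_2(v,s)\theta_3(sV|\tau)(1+o(1))$ with $\tau=2\im\bK(z)/\bK(1-z)$. Hence the integral $\int_0^\kappa a_0(u)\,\d u/u$ of \cite[Proposition 1.3]{BDIK2} equals $f_1(\kappa)$, and the conjecture $a_0=0$ made there is false. This was already suggested by the behavior as $\kappa\uparrow1$ reported in \cite{BDIK3}.
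\end{rem}

\subsection{Outline of the paper}
We work with the eigenvalues of $K_s$ and the prolate spheroidal equation, as des Cloizeaux and Mehta \cite{dCM} did for $\gamma=1$. Section \ref{S2} concerns analytic symbols in the sense of Boutet de Monvel and Kr\'ee \cite{BMK} and Sj\"ostrand \cite{Sj}. In Section \ref{S3} we express the eigenvalues exactly through two entire functions, using Wronskian identities in the spirit of Voros \cite{Vo}; see also \cite{Me} for an exact WKB study of the spheroidal equation. In Section \ref{S4} we expand these functions for large values of the spectral parameter and continue the expansions by Lemma \ref{prop}, so that no local analysis at turning points is needed. The leading terms of the resulting eigenvalue formulas go back to Fuchs \cite{F}, Slepian \cite{Sl} and Widom \cite{Wi}; see also \cite{BK}. In Section \ref{S5} we turn the product over eigenvalues into a deformed Jacobi triple product and prove Theorem \ref{T1} and Corollary \ref{sharp}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S6}.

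\section{Analytic symbols}\label{S2}

Throughout, $C,c,\epsilon>0$ and $\rho\in(0,1)$ are constants that may change from line to line. Let $\Omega\subset\mathbb C^d$ be open, and let $a(w,h)$ be holomorphic in $w$ near any given compact subset of $\Omega$ once $h>0$ is small. We call $a$ a \emph{symbol} on $\Omega$ if there are holomorphic functions $a_k$ such that, on each compact set and for small $h$,
\begin{equation}\label{sym}
\Big|a(w,h)-\sum_{k<n}a_k(w)h^k\Big|\le C^{n+1}n!\,h^n\qquad\text{for all }n\ge0 .
\end{equation}
A symbol is \emph{even} if $a_k=0$ for odd $k$. A symbol on an interval is a symbol on some complex neighborhood of it. We write $a\simeq b$ if $a-b=\cO(\e^{-c/h})$ locally uniformly.

The bound \eqref{sym} implies $|a_k|\le C^{k+1}k!$. Conversely, a series with such bounds, truncated at $k\le\epsilon/h$, is a symbol. Two symbols have the same coefficients if and only if $a\simeq b$. By $a(w,\varrho h)$ we mean the symbol in $(w,\varrho)$ with coefficients $\varrho^ka_k(w)$. We use that the remainders in the Stirling series for $\ln\Gamma(w/h)$, $\ln\Gamma(\frac12+w/h)$ and $\ln G(1+w/h)$ obey bounds of the form \eqref{sym} for $|\arg w|<3\pi/4$; see \cite[\S\S5.11, 5.17]{NIST}.

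\begin{lem}\label{crit}
The family $a$ is a symbol if and only if for each compact $\mathcal K\subset\Omega$ there are $C,\epsilon,\rho$ and, for all large $n$, functions $a^{[n]}$ holomorphic near $\mathcal K\times\{|h|\le\epsilon/n\}$, such that $|a^{[n]}|\le C^n$ on this set and $|a-a^{[n]}|\le\rho^n$ for $w\in\mathcal K$, $0<h\le\epsilon/n$.
\end{lem}

\begin{proof}
For a symbol, take the partial sums in \eqref{sym}. Conversely, let $d_n=a^{[n+1]}-a^{[n]}$. This function is at most $2C^{n+1}$ on the disk $|h|\le\epsilon/(n+1)$ and at most $2\rho^n$ on its positive radius. The harmonic measure of a radius tends to $1$ at the center. So the two-constants theorem gives $|d_n|\le\rho^{n/2}$ for $|h|\le\epsilon'/n$ and $n\ge n_0$, with some $\epsilon'\in(0,\epsilon)$.

Define $a_k$ as the sum of the $k$th Taylor coefficients of $a^{[n_0]},d_{n_0},d_{n_0+1},\dots$. Given a small $h$, choose $m$ with $\epsilon'/4\le mh\le\epsilon'/2$, and write $a=a^{[n_0]}+\sum_{n_0\le n<m}d_n+\cO(\rho^m)$. For $n<m$, the Taylor remainder of order $k$ of $d_n$ is at most $2\rho^{n/2}(nh/\epsilon')^k$. For $n\ge m$, its Taylor polynomial of degree $k-1$ is at most $k\rho^{n/2}(4nh/\epsilon')^k$. Also $\rho^m\le\rho^m(4mh/\epsilon')^k$. Since $\sum_n\rho^{n/2}n^k\le C^{k+1}k!$, we obtain \eqref{sym}.
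\end{proof}

The partial sums of a symbol equal $a_0+\cO(h)$ uniformly for complex $|h|\le\epsilon/n$. Suppose we insert them into a holomorphic function, into each other, or into an equation whose leading part satisfies the hypothesis of the implicit function theorem. The result is bounded and is Lipschitz in the data. By Lemma \ref{crit}, these operations preserve symbols and even symbols. So do differentiation and integration in $w$, and the symmetric difference $h^{-1}[a(w+\frac{\omega h}2,h)-a(w-\frac{\omega h}2,h)]$.

The next lemma carries an expansion from one region to another.

\begin{lem}\label{prop}
Let $\Omega\subset\mathbb C$ be a domain on which $a(\cdot,h)$ is holomorphic and locally uniformly $\cO(h^{-p})$, for a fixed integer $p$. Suppose that $a\simeq b$ on some real interval in $\Omega$, where $b$ is a symbol on that interval. Then $a$ is a symbol on $\Omega$. It is even if $b$ is.
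\end{lem}

\begin{proof}
By the two-constants theorem, $a\simeq b$ in a complex neighborhood of a subinterval, so $a$ is a symbol there. Coefficients that vanish on an open set vanish identically, so we may multiply by $h^p$ and assume $p=0$. Using a chain of disks, it suffices to treat the case where $|a|\le C$ on $|w|<1$ and $a$ is a symbol near $|w|\le r$.

Choose $\theta>0$ with $r^{-\theta}<\e^{1/2}$. Let $a^{[n]}$ be the Taylor polynomial in $w$ of degree $\lfloor\theta n\rfloor$ of $\sum_{k<n}a_kh^k$. By Cauchy's estimates, $|a^{[n]}|\le C^n$ for $|w|\le1$ and $|h|\le\epsilon/n$. For $0<h\le\epsilon/n$ the left side of \eqref{sym} is at most $C\e^{-n}$ on $|w|\le r$. Hence, for $|w|\le R<1$,
\[
|a-a^{[n]}|\le Cn\,\e^{-n}r^{-\theta n}+CR^{\theta n}/(1-R),
\]
and Lemma \ref{crit} applies.
\end{proof}

We also need two summation operators. Below, $Y$ runs over Young diagrams, $|Y|$ is the number of boxes, and $(i,j)$ is the box in row $i$ and column $j$. The symbols may depend on further variables.

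\begin{lem}\label{ops}
Let $\omega\in\mathbb C\setminus\{0\}$, and let $a,q$ be even symbols near a compact set on which $|q_0|<1$. For small $\epsilon$,
\[
\mathcal M_\omega a=\frac12\int_{|y|\le\epsilon/h}a\Big(w+\frac{\im\omega hy}{\pi},h\Big)\frac{\d y}{\cosh^2y},\qquad
\mathcal Z_\omega q=\sum_{|Y|\le\epsilon/h}\ \prod_{(i,j)\in Y}q\big(w+\omega h(j-i),h\big)
\]
are even symbols near that set. They satisfy
\[
\mathcal M_\omega a=a-\frac{\omega^2h^2}{24}a''+\cO(h^4),\qquad \mathcal Z_\omega q=\prod_{j\ge1}(1-q_0^j)^{-1}+\cO(h^2),
\]
and
\begin{equation}\label{EM}
\int_{w-\omega h/2}^{w+\omega h/2}\mathcal M_\omega a(w',h)\,\d w'\simeq\omega h\,a(w,h).
\end{equation}
\end{lem}

\begin{proof}
Replace $a,q$ by their partial sums and the cutoff $\epsilon/h$ by $n$. For complex $|h|\le\epsilon'/n$, all arguments stay in a region where $|q^{[n]}|\le\rho<1$. Since $\sum_Y|Y|\rho^{|Y|}$ converges with exponentially small tails, we obtain approximants as in Lemma \ref{crit}. They are even in $h$, by $y\mapsto-y$ and by transposition of $Y$. The first terms follow from $\int y^2\cosh^{-2}y\,\d y=\pi^2/6$ and Euler's product for partitions. If $A'=a$, the left side of \eqref{EM} is
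\[
\simeq-\frac12\oint A\Big(w+\frac{\im\omega hy}\pi,h\Big)\frac{\d y}{\sinh^2y}=\omega h\,a(w,h),
\]
where the contour bounds the rectangle $|\Re y|\le\epsilon/h$, $|\Im y|\le\pi/2$.
\end{proof}

Sums over diagrams arise from the elementary symmetric functions $\mathbf e_n$. As in the combinatorial proof of Jacobi's triple product, write an $n$-element subset of $\{0,1,\dots\}$ as $\{n+Y_i-i\}_{i=1}^n$. This gives
\begin{equation}\label{maya}
\mathbf e_n(t_0,t_1,\dots)=t_0\cdots t_{n-1}\sum_Y\prod_{(i,j)\in Y}\frac{t_{n+j-i}}{t_{n+j-i-1}},
\end{equation}
where $Y$ has at most $n$ rows, and at most $r-n$ columns if there are only $r$ variables.

\section{An exact quantization rule for the eigenvalues of $K_s$}\label{S3}

Consider the prolate spheroidal equation
\begin{equation}\label{ode}
\big((1-x^2)y'\big)'+s^2(z-x^2)y=0 .
\end{equation}
We recall the following from \cite{SP}. There is a nonzero solution bounded on $(-1,1)$ exactly when $z$ is one of the eigenvalues $z_0<z_1<\cdots$, which satisfy $n(n+1)<s^2z_n<n(n+1)+s^2$. The real eigenfunction $\psi_n$, normalized in $L^2(-1,1)$, is entire and has parity $(-1)^n$. If $1>\lambda_0>\lambda_1>\dots>0$ are the eigenvalues of $K_s$, then
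\begin{equation}\label{FT}
\int_{-1}^1\e^{\im sxt}\psi_n(t)\,\d t=\im^n\sqrt{2\pi\lambda_n/s}\;\psi_n(x).
\end{equation}

For $z\in\mathbb C$, let $y$ be the solution of \eqref{ode} that is holomorphic at $x=1$ with $y(1)=1$. Let $y_+$ be the solution in the upper half-plane with $y_+\sim\e^{\im sx}/x$ at infinity, and let $y_-(x)=-y_+(-x)$ in the lower half-plane. On the real axis we use boundary values. These solutions are entire in $z$, and $y_-(x,z)=\overline{y_+(\bar x,\bar z)}$. With the notation $A^*(z)=\overline{A(\bar z)}$, we therefore have $y=Ay_++A^*y_-$ on $(1,\infty)$ for an entire function $A$. The function $\phi(t)=\im y_+(\im t)$ satisfies
\begin{equation}\label{phi}
\big((1+t^2)\phi'\big)'=s^2(z+t^2)\phi,\qquad \phi\sim\e^{-st}/t\quad(t\to+\infty).
\end{equation}
We define the entire functions
\[
J(z)=\sqrt{2\pi s}\,A(z),\qquad X(z)=-\phi(0)\phi'(0)/s .
\]

\begin{prop}\label{exact}
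\begin{enumerate}
\item[(a)] $JJ^*=1+X$. Moreover $|J|>|J^*|$ for $\Im z>0$, and $J\ne0$ on $\mathbb R$.
\item[(b)] $X>0$ on $[0,\infty)$, all zeros of $X$ are negative, and $|X(z)|\le X(|z|)$.
\item[(c)] There is a real-analytic function $N$ on $\mathbb R$ with $N'>0$ and $\e^{2\pi\im N}=-(J^*/J)^2$ such that
\[
N(z_n)=n+\frac12,\qquad \lambda_n=\frac1{1+X(z_n)} .
\]
The zeros of $X$ are simple, and they are the points where $N\in\{-\frac12,-\frac32,\dots\}$.
\item[(d)] $|X|+|J|\le\e^{Cs^2}$ for $s\ge1$, locally uniformly in $z$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The bracket $[p,q]=(1-x^2)(pq'-p'q)$ of two solutions is locally constant. On $(1,\infty)$ we have $[y_+,y_-]=2\im s$, and so
\begin{equation}\label{br}
[y,y_-]=2\im sA,\qquad [y_+,y]=2\im sA^* .
\end{equation}
These two identities persist on $(-1,1)$, since $y$ is holomorphic at $1$. The second shows that $y_+-\im sA^*y\ln(x-1)$ is holomorphic at $1$. Thus the continuations of $y_+$ from $(1,\infty)$ to $(-1,1)$ above and below $1$ differ by $-2\pi sA^*y$. It follows that $[y_+,y_-]=2\im s(1-JJ^*)$ on $(-1,1)$. At $x=0$ this bracket equals $2y_+(0)y_+'(0)=-2\im sX$, which proves $JJ^*=1+X$. Integrating $[y,\bar y]'=s^2(z-\bar z)|y|^2$ gives
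\[
|J|^2-|J^*|^2=2\pi s^2\,\Im z\int_1^\infty|y|^2\,\d x .
\]
At a real zero of $J$ we would have $y\equiv0$, which is impossible.

(b) The first two claims follow from $-\overline{\phi(0)}\phi'(0)=\int_0^\infty\big((1+t^2)|\phi'|^2+s^2(z+t^2)|\phi|^2\big)\d t$. Next,
\[
\phi(t,z)=\phi(t,0)+s^2z\int_t^\infty\mathcal G(t,t')\phi(t',z)\,\d t',
\]
where $\mathcal G(\cdot,t')$ solves the equation with $z=0$, and $\mathcal G=0$, $(1+t^2)\partial_t\mathcal G=-1$ at $t=t'$. Both $\phi(t,0)$ and $\mathcal G(t,t')$, $t<t'$, are positive and decreasing in $t$. Hence $\phi(0)$ and $-\phi'(0)$ have nonnegative Taylor coefficients in $z$, and so does $X$.

(c) By (a), the relation $\e^{2\pi\im N}=-(J^*/J)^2$ defines $N$ up to an additive integer, and $\Im N>0$ just above the real axis. So $N'>0$. Evaluating \eqref{br} at $x=0$ gives
\[
J^2-J^{*2}=2\pi\im\,X\,y(0)y'(0).
\]
The real zeros of the left side are simple and are the points where $N\in\frac12+\mathbb Z$. The zeros of the right side are the $z_n$, which are positive, and the zeros of $X$, which are negative. The normalization $N(z_0)=\frac12$ gives the claims about $N$. At $z=z_n$ we have $y=\psi_n/\psi_n(1)$. Letting $x\to+\infty$ in \eqref{FT} and integrating by parts gives $|A|^2=1/(2\pi s\lambda_n)$, that is, $1+X=1/\lambda_n$.

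(d) On $[2,\infty)$ and on $\im[0,\infty)$, the function $p=\sqrt{x^2-1}\,y_+$ satisfies $p''+s^2p=\cO(s^2(1+|x|)^{-2})\,p$. The Volterra equation at infinity then bounds $y_+$ and $y_+'$ at $x=0,2$ by $\e^{Cs}$. The equation $(x^2-1)y'=s^2\int_1^x(z-t^2)y\,\d t$ and Gronwall's lemma bound $y(2)$ and $y'(2)$ by $\e^{Cs^2}$. Now use \eqref{br}.
\end{proof}

On $\mathbb C\setminus(-\infty,0]$ we put $u(z)=-\frac12\ln X(z)$, real for $z>0$. With $u_n=u(z_n)$ we have $\e^{2u_n}=\lambda_n/(1-\lambda_n)$. Thus $u_n$ decreases in $n$, and
\begin{equation}\label{prod}
D(s,v)=\prod_{n\ge0}\frac{1+\e^{2(u_n-v)}}{1+\e^{2u_n}} .
\end{equation}

\section{Asymptotic analysis of the quantization rule}\label{S4}

Unless stated otherwise, $h=1/s$ from now on. We use these standard facts on elliptic integrals \cite[Chapters 19, 20, 22]{NIST}:
\begin{equation}\label{ell}
\kappa_0'=-\frac{\bK(1-z)}2,\qquad
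\xi_0'=\begin{cases}\bK(z)/\pi,&z<1,\\ \bK(1/z)/(\pi\sqrt z),&z>1,\end{cases}\qquad
\kappa_0\xi_0'-\xi_0\kappa_0'=\frac12 .
\end{equation}
The last is Legendre's relation. The nome $\nq(m)=\e^{-\pi\bK(1-m)/\bK(m)}=\frac m{16}+\cO(m^2)$ continues analytically to $(-\infty,1)$, where $|\nq|<1$. We have $\nq(1-\frac1z)=-\nq(1-z)$ and $\bK(1-\frac1z)=\sqrt z\,\bK(1-z)$.

\subsection{WKB analysis for large $z$}
Put $\eta=1/(z-1)$, $\mu=s\sqrt{z-1}$ and $\hbar=1/\mu$.

\begin{prop}\label{wkb}
There are $z_*>1$ and even symbols $\mathsf a(\eta,\hbar)$, $\mathsf b(\eta,\hbar)$ near the disk $|\eta|\le1/(z_*-1)$, with $\mathsf a_0(0)=1$, such that uniformly for $z\ge z_*$ and $s\ge1$,
\begin{equation}\label{large}
N=\mu\,\mathsf a(\eta,\hbar)+\cO(\e^{-c\mu}),\qquad u=\tfrac12N\ln\eta+\mu\,\mathsf b(\eta,\hbar)+\cO(\e^{-c\mu}).
\end{equation}
For fixed $z\ge z_*$ we have $hu=\kappa_0+h^2\kappa_2+\cO(h^4)$ and $hN=\xi_0+h^2\xi_2+\cO(h^4)$, where
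\begin{equation}\label{second}
\Pi_2=\frac23\Pi_0'-\frac{\Pi_0}{24}\,\frac{\d}{\d z}\ln\big(z(1-z)^4\big)\qquad\text{for }\Pi=\kappa,\xi .
\end{equation}
\end{prop}

\begin{proof}
\emph{The formal solution.} Put $t=\sinh r$, $\alpha=\tanh r$ and $\beta=(1+\eta\cosh^2r)^{-1/2}$. Then \eqref{phi} reads $\phi_{rr}+\alpha\phi_r=\mu^2\beta^{-2}\phi$, and $\partial_r$ acts on functions of $(\alpha,\beta)$ as
\[
\mathcal D=(1-\alpha^2)\partial_\alpha-\alpha\beta(1-\beta^2)\partial_\beta .
\]
The function $P=-\hbar\beta\phi_r/\phi$ satisfies $P^2=1+\hbar\beta\big(\mathcal DP+\alpha(2-\beta^2)P\big)$. The formal solution $\sum P_k\hbar^k$ with $P_0=1$ is given by
\begin{equation}\label{rec}
2P_{k+1}=\beta\mathcal DP_k+\alpha\beta(2-\beta^2)P_k-\sum_{j=1}^kP_jP_{k+1-j}.
\end{equation}
So $P_k$ is a real polynomial in $(\alpha,\beta)$ of degree at most $4k$. It is divisible by $\beta^k$ and has parity $(-1)^k$ in $\alpha$. Let $k!\,\nu_k$ be the sum of the moduli of its coefficients. Then $\nu_{k+1}\le C\nu_k+\sum_{j=1}^k\nu_j\nu_{k+1-j}$, and hence $\nu_k\le C^k$.

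Fix a large ball in $\mathbb C^2$. On it define the symbols
\begin{gather*}
P_{\rm e}=\sum_{2g\le\epsilon\mu}P_{2g}\hbar^{2g},\qquad P_{\rm o}=\frac{\hbar\beta}2\Big(\frac{\mathcal DP_{\rm e}}{P_{\rm e}}+\alpha(2-\beta^2)\Big),\\
R=P_{\rm e}^2+P_{\rm o}^2-1-\hbar\beta\big(\mathcal DP_{\rm o}+\alpha(2-\beta^2)P_{\rm o}\big).
\end{gather*}
The series $-\sum P_k(-\hbar)^k$ is also a formal solution. Subtracting the two formal equations shows that $P_{\rm o}$ has the coefficients of the odd part of $\sum P_k\hbar^k$. Adding them shows that all coefficients of $R$ vanish. Since $R$ is divisible by $\beta^2$, we get $R=\cO(\beta^2\e^{-c\mu})$.

\emph{Comparison with $\phi$.} The two functions
\[
\phi_\pm=\Big(\frac{\beta}{P_{\rm e}\cosh r}\Big)^{1/2}\e^{\pm\mu S(r)},\qquad S(r)=\int_0^r\frac{P_{\rm e}}\beta\,\d r',
\]
solve $\phi_{rr}+\alpha\phi_r=\mu^2\beta^{-2}(1+R)\phi$ exactly. Consider the half-line $[0,\infty)$ together with the segments from $1\pm\im\pi/2$ to $2$. If $z_*$ is large, then $\alpha,\beta$ are bounded on this set and $\Re S$ increases towards $+\infty$. By variation of constants, $\phi/\phi_-$ satisfies a Volterra equation from $+\infty$ with kernel bounded by $C\mu|R/\beta|$. Also $\int|\beta||\d r|=\cO(\ln z)=\cO(\ln\mu)$. Matching the normalization \eqref{phi}, we obtain
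\[
\phi=\eta^{1/4}\e^{-\mu I}\phi_-\big(1+\cO(\e^{-c\mu})\big),\qquad I=\int_0^\infty\Big(\sqrt\eta\cosh r-\frac{P_{\rm e}}\beta\Big)\d r,
\]
and the same relation between the $r$-derivatives. At $r=0$ we have $\alpha=0$, so $P_{\rm o}=0$. Therefore $X=\e^{-2\mu I}(1+\cO(\e^{-c\mu}))$, that is, $u=\mu I+\cO(\e^{-c\mu})$.

The points $r=1\mp\im\pi/2$ correspond to $x=\pm x_0$, where $x_0=\cosh1$. By \eqref{br},
\[
\frac{J^*}{J}=\frac{y_+(x_0)}{y_+(-x_0)}\cdot\frac{y'/y-y_+'/y_+}{y'/y-y_-'/y_-}\bigg|_{x_0}.
\]
Here $y'/y>0$, because $z>x_0^2$. The numbers $y_\pm'/y_\pm$ are complex conjugate. Since $\alpha,\beta$ are real at $x_0$, both lie within $\cO(\e^{-c\mu})$ of a negative number of size $\mu$. So the second factor is $1+\cO(\e^{-c\mu})$. The first is $\im\,\e^{\im\pi\mu\mathsf a}(1+\cO(\e^{-c\mu}))$, where
\[
\mathsf a=\frac1{\pi\im}\int_{1-\im\pi/2}^{1+\im\pi/2}\frac{P_{\rm e}}{\beta}\,\d r
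\]
is an even symbol near $\eta=0$ with $\mathsf a_0(0)=1$. Thus $N-\mu\mathsf a$ is within $\cO(\e^{-c\mu})$ of an integer, which does not depend on $z$. This integer is zero, because $\mu\mathsf a=n+\frac12+o(1)$ at $z=z_n$ as $n\to\infty$ with $s$ fixed.

\emph{The logarithmic term.} Regard $\hbar$ and $\eta$ as independent. Continue $I$ to $\arg\eta=\theta\in[0,2\pi]$ by integrating along the broken line $0,\ 1,\ 1-\im\theta/2,\ \infty-\im\theta/2$. On this line $\alpha,\beta$ stay bounded and the integrand is $\cO(\beta)$, so $I=\cO(\ln|\eta|)$. Since $P_{\rm e}/\beta$ has period $\im\pi$, a full turn adds $\im\pi\mathsf a$ to $I$. Hence $\mathsf b=I-\frac12\mathsf a\ln\eta$ is single-valued and has a removable singularity at $0$. The same argument applies to each coefficient of $\hbar^{2g}$. That coefficient is at most $C^{2g+1}(2g)!$ on a fixed circle about $0$, and hence inside it. This proves \eqref{large}.

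\emph{The first coefficients.} We have $h\mu=\eta^{-1/2}$ and $\eta^{-1/2}/\beta=\sqrt{z+\sinh^2r}$. This identifies the leading terms with \eqref{per}; for $\xi_0$, move the path to the imaginary axis. From \eqref{rec} and $\alpha^2(1-\beta^2)=1-z\eta\beta^2$ one checks that
\[
\frac{P_2}\beta=\frac\beta3-\frac{5z-1}{24z\beta}+\partial_r\bigg[\frac{P_1}2+\frac{\alpha}{24}\Big(\frac{5z-1}{z\beta}-\frac{9z-1}{z}\beta+\beta^3\Big)\bigg].
\]
Integrate this over either path. Since $\partial_z(\eta^{-1/2}/\beta)=\frac12\sqrt\eta\,\beta$, and $\alpha/\beta-\sqrt\eta\sinh r\to0$ as $r\to\infty$, we obtain \eqref{second}.
\end{proof}

\subsection{Continuation to all $z$}
We repeatedly use a consequence of the Borel--Carath\'eodory inequality. Let $H$ be holomorphic and zero-free on a simply connected domain, with $|H|\le\e^{Cs^2}$ locally uniformly and $|H(z')|\ge\e^{-Cs^2}$ at a fixed point $z'$. Then $\ln H-\ln H(z')=\cO(s^2)$ locally uniformly.

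Take first $H=X$. Since $\hbar=\sqrt\eta\,h$, Proposition \ref{wkb} and Lemma \ref{prop} show that $hu$ is an even symbol on $\mathbb C\setminus(-\infty,0]$, with leading term $\kappa_0$. As $\kappa_0'<0$, we may use $\kappa=hu$ as a conformal coordinate near any compact subinterval of $(0,\infty)$. There $\Im z$ and $\Im u$ have opposite signs. Put
\[
N_*(u)=\frac{2s}\pi-\frac{2u}{\pi^2}\ln4s+\frac1{\pi\im}\ln\frac{\Gamma(\frac12+\frac{\im u}\pi)}{\Gamma(\frac12-\frac{\im u}\pi)},
\]
with the logarithm continuous on $\mathbb R$ and zero at $u=0$. By Stirling's series, $hN_*$ is an even symbol in $\kappa$ on each of the two real half-lines, and
\begin{equation}\label{st}
hN_*=\frac2\pi-\frac{2\kappa}{\pi^2}\Big(1+\ln\frac{4\pi}{|\kappa|}\Big)+\frac{h^2}{12\kappa}+\cO(h^4).
\end{equation}

\begin{prop}\label{mid}
There is an even symbol $\mathsf n(\kappa,h)$ on $(-\infty,1)$ such that $N=N_*(u)+s\,\mathsf n(hu,h)$. Hence $W=\e^{2\pi\im N}$ is meromorphic in $u$, and
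\begin{equation}\label{q}
q(\kappa,h):=\frac{W(u-\frac{\im\pi}2)}{W(u+\frac{\im\pi}2)}=\Big(\frac{\kappa}{4\pi}\Big)^4\exp\Big(2\pi\im s\big[\mathsf n(\kappa-\tfrac{\im\pi h}2,h)-\mathsf n(\kappa+\tfrac{\im\pi h}2,h)\big]\Big)
\end{equation}
is an even symbol on $(-\infty,1)$. With $\kappa=\kappa_0(z)$ we have $q_0=\nq(1-z)^4\in[0,1)$ and
\begin{equation}\label{n02}
\mathsf n_0=\xi_0(z)-\frac2\pi+\frac{2\kappa}{\pi^2}\Big(1+\ln\frac{4\pi}{|\kappa|}\Big)=\cO(\kappa^2),\qquad
\mathsf n_2=\frac1{48}\frac{\d}{\d\kappa}\ln\frac{z(1-z)^4}{\kappa^4}.
\end{equation}
In particular, $hN$ is an even symbol in $z$ on $(0,1)$ and on $(1,\infty)$, with leading term $\xi_0$.
\end{prop}

\begin{proof}
Work in a thin neighborhood of a compact subinterval of $(0,\infty)$ that reaches beyond $z_*$. Let $H=J\,\Gamma(\frac12+\frac{\im u}\pi)$. Proposition \ref{exact}(a) and the reflection formula give $HH^*=2\pi\e^{-u}$. For $\Im z\ge0$, both factors of $H$ are finite and nonzero. For $\Im z\le0$ the same is true of $H^*$. So $H$ is holomorphic and zero-free.

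We have $|H|\le\e^{Cs^2}$ where $u$ is at distance at least $1$ from the poles of the gamma function, and then everywhere by the maximum principle. On the real axis $|H|^2=2\pi\e^{-u}$. It follows that $\mathsf n=h(N-N_*)$ is holomorphic and polynomially bounded in $s$. By \eqref{large}, \eqref{st} and Lemma \ref{prop}, it is an even symbol.

Formula \eqref{q} follows from $\Gamma(1+x)=x\Gamma(x)$, and it gives $q_0=(\kappa/4\pi)^4\e^{2\pi^2\mathsf n_0'}$. Let $\tilde\xi(z)=\lim hN$, a continuous function on $(0,\infty)$. By \eqref{st}, $q_0=\exp(2\pi^2\tilde\xi'/\kappa_0')$ for $z\ne1$. For $z>1$ we have $\tilde\xi=\xi_0$ by analytic continuation, so \eqref{ell} gives $q_0=\nq(1-\frac1z)^4=\nq(1-z)^4$. The identity $q_0=\nq(1-z)^4$ continues to all $z>0$. It gives $\mathsf n_0'(0)=0$, and also $\tilde\xi'=\bK(z)/\pi$ for $z<1$. Hence $\tilde\xi=\xi_0$ everywhere.

Finally, for $z\ge z_*$ the coefficient of $h^2$ in $hN$ at fixed $\kappa$ is $\xi_2-\xi_0'\kappa_2/\kappa_0'$. By \eqref{second} and \eqref{ell}, this equals $\frac1{48}\frac{\d}{\d\kappa}\ln(z(1-z)^4)$. Subtract the term from \eqref{st} and continue analytically.
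\end{proof}

\begin{prop}\label{ends}
\begin{enumerate}
\item[(a)] There is an even symbol $\mathsf u(\xi,h)$ on $[0,2/\pi)$, with $\mathsf u_0=\cO(\xi^2)$, such that for $N=j+\frac12\le(1-\delta)\frac{2s}\pi$ and large $s$,
\[
2u_j=\ln\frac{j!}{\sqrt{2\pi}}-N\ln8s+2s+s\,\mathsf u(hN,h).
\]
\item[(b)] There is an even symbol $\mathsf d$ on $[0,\pi^2/4)$ such that for $N=j+\frac12\ge(1+\delta)\frac{2s}\pi$ and large $s$,
\[
u_j\le-cN,\qquad \ln\frac{\lambda_j}{\lambda_j^\circ}=N\,\mathsf d\Big(\frac{s^2}{N^2},\frac1N\Big)+\cO(\e^{-cN}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) For $|z|\le\frac12$ and large $s$ we have $|X|\le X(\frac12)<1$, so $J$ and $J^*$ do not vanish. Also $|J(\frac14)|\ge1$. Thus $N$ is holomorphic and locally $\cO(s^2)$ in this disk. By Lemma \ref{prop}, $hN$ is an even symbol on $[0,1)$. Since $\xi_0'(0)=\frac12$, we may use $\xi=hN$ as a coordinate near $[0,z']$ for any $z'<1$.

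By Proposition \ref{exact}(c), $H=X\,\Gamma(\frac12+N)$ is holomorphic and zero-free there, and $|H|\le\e^{Cs^2}$ as before. So
\[
\mathsf u=h\big(-\ln H+\tfrac12\ln2\pi+N\ln8s-2s\big)
\]
is polynomially bounded. By Stirling's series it is an even symbol for $\xi>0$, and Lemma \ref{prop} extends this across $\xi=0$. At leading order $2\kappa_0=\xi\ln\frac\xi8-\xi+2+\mathsf u_0$, so $\mathsf u_0(0)=0$. Differentiating gives $\frac\xi8\e^{\mathsf u_0'}=\e^{2\kappa_0'/\xi_0'}=\nq(z)$, so $\mathsf u_0'(0)=0$.

(b) Put $\sigma=s^2/N^2$. We claim that $2u/N-\ln\sigma$ agrees up to $\cO(\e^{-cN})$ with an even symbol in $\sigma\in[0,\pi^2/4)$, with small parameter $1/N$. On compact subsets of $(0,\pi^2/4)$ this follows from Proposition \ref{mid}, since $hN=\sigma^{-1/2}$ and $h=\sigma^{-1/2}/N$. For small $\sigma$ put $\varrho=N/\mu$, so that $\eta=\sigma\varrho^2$. By \eqref{large},
\[
\varrho\simeq\mathsf a(\sigma\varrho^2,\varrho/N),\qquad \frac{2u}N-\ln\sigma\simeq2\ln\varrho+\frac2\varrho\,\mathsf b(\sigma\varrho^2,\varrho/N).
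\]
Solving the first relation for $\varrho$ near $1$ proves the claim. The two sets of coefficients agree on the overlap, by uniqueness of asymptotic expansions.

The claim for small $\sigma$, and the inequality $\kappa_0<0$ on $(1,\infty)$ for the other $\sigma$, give $u_j\le-cN$. Hence $\ln\lambda_j=2u_j+\cO(\e^{-cN})$. It remains to apply Stirling's series to
\[
\lambda_j^\circ=2\pi\Big(\frac s4\Big)^{2N}\frac{\Gamma(N+\frac12)^2}{\Gamma(N)^2\,\Gamma(N+1)^2}.\qedhere
\]
\end{proof}

\section{Extending \eqref{BW} to all orders -- proof of Theorem \ref{T1}}\label{S5}

Fix $\delta$, and let $v$ be as in Theorem \ref{T1}. We assume $|\Im v|<\pi/2$ and $v\ne0$. The estimates are uniform, so the other cases follow by continuity. Put $\kappa_-=-2/\delta$ and $\kappa_+=1-\delta/2$. We regard $N$ and $W$ as functions of $u$ in the rectangle
\[
s\kappa_-\le\Re u\le s\kappa_+,\qquad |\Im u|\le\epsilon s,
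\]
with $\epsilon$ so small that $|q|\le\rho<1$ there. By Proposition \ref{exact}, $W(\bar u)\overline{W(u)}=1$, and $|W|<1$ in the lower half. So \eqref{q} gives
\begin{equation}\label{dec}
|W(u)|\le\rho^{\lfloor|\Im u|/\pi\rfloor},\qquad \Im u\le0 .
\end{equation}
Let $W_a=W(v-\im\pi a)$ for $a\in\frac12+\mathbb Z$. For real $v$ we have the better bound
\begin{equation}\label{real}
W_{-a}^{-1}=\overline{W_a},\qquad |W_a|\le|q(hv,h)|^{\frac12}\rho^{a-\frac12},\qquad a>0,
\end{equation}
and $q(hv,h)=\cO(h^4v^4)$. Finally, define
\[
\Psi(\kappa,h)=-2\int_0^\kappa\mathcal M_{-\im\pi}\mathsf n\,\d\kappa',\qquad E(v)=B(v,s)\,\e^{s^2\Psi(hv,h)} .
\]

\subsection{A deformed triple product}

\begin{prop}\label{triple}
With $m=\lfloor\epsilon s/4\rfloor$,
\[
D(s,v)=E(v)\prod_{j=0}^{m-1}\big(1+W_{j+\frac12}\big)\big(1+W_{-j-\frac12}^{-1}\big)\cdot\big(1+\cO(\e^{-cs})\big).
\]
\end{prop}

\begin{proof}
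Let $T(u)=\tanh(u-v)-\tanh u$. By \eqref{prod}, a logarithm of $D$ is $\int_{\mathbb R}T(u)\,\#\{n:u_n>u\}\,\d u$. The counting function is $\cO(s+|u|)$ by Proposition \ref{ends}(b). So the part of the integral outside $[s\kappa_-,s\kappa_+]$ is $\cO(\e^{-cs})$. Inside, the counting function is almost everywhere equal to
\[
\Big\lfloor N+\frac12\Big\rfloor=N-\frac1{2\pi\im}\ln(1+W)+\frac1{2\pi\im}\ln(1+W^{-1}).
\]

In the integral of $T\ln(1+W)$, push the contour down to a horizontal line near $\Im u=-\pi m$ that stays at distance at least $\pi/4$ from the poles of $T$. By \eqref{dec}, this line contributes $\cO(\e^{-cs})$. On the vertical sides $T=\cO(\e^{-cs})$. There $\d N/\d u$ is close to the negative number $\xi_0'/\kappa_0'$, so $|W|\le\e^{-c|\Im u|}$ and the integral of $|\ln(1+W)|$ is bounded. The poles $u=-\im\pi(j+\frac12)$ of $\tanh u$ are zeros of $W$ and contribute nothing. The poles of $\tanh(u-v)$ contribute $\sum_j\ln(1+W_{j+1/2})$ to $\ln D$. The term with $W^{-1}$ is treated in the same way in the upper half. This produces the product.

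It remains to integrate $TN=TN_*+sT\mathsf n$. The integral of $sT\mathsf n$ vanishes at $v=0$, and its $v$-derivative is
\[
-s\int_{s\kappa_-}^{s\kappa_+}\frac{\mathsf n(hu,h)}{\cosh^2(u-v)}\,\d u\simeq-2s\,\mathcal M_{-\im\pi}\mathsf n(hv,h),
\]
as one sees by moving the path to $\Im u=\Im v$. So this integral is $\simeq s^2\Psi(hv,h)$. The integral of $TN_*$ can be extended to $\mathbb R$ with error $\cO(\e^{-cs})$. Since $\int T\,\d u=-2v$ and $\int uT\,\d u=-v^2$, it then equals
\[
-\frac{4vs}\pi+\frac{2v^2}{\pi^2}\ln4s+\mathcal C(v),
\]
where $\mathcal C$ is holomorphic in the strip and independent of $s$. Fix $v>0$ and let $s\to\infty$. The product tends to $1$ by \eqref{real}, and $s^2\Psi\to0$ because $\mathsf n_0=\cO(\kappa^2)$. Now \eqref{BW} identifies $\e^{\mathcal C(v)}$ with the Barnes factor of $B$ for $v>0$, and hence in the whole strip.
\end{proof}

\subsection{Proof of expansion \eqref{main}}
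The relation $G(1+x)=\Gamma(x)G(x)$ gives $B(u-\frac{\im\pi}2,s)/B(u+\frac{\im\pi}2,s)=\e^{2\pi\im N_*(u)}$. Together with \eqref{EM}, this yields
\begin{equation}\label{shift}
E(u-\tfrac{\im\pi}2)/E(u+\tfrac{\im\pi}2)=W(u)\big(1+\cO(\e^{-cs})\big).
\end{equation}
Put $t_i=W_{i-m+1/2}$ for $0\le i<2m$. The product in Proposition \ref{triple} is $(t_0\cdots t_{m-1})^{-1}\prod_i(1+t_i)$. By \eqref{maya} with $n=m+k$, it equals $\sum_{|k|\le m}U_kZ_k$, where
\[
U_k=\frac{t_0\cdots t_{m+k-1}}{t_0\cdots t_{m-1}},\qquad Z_k=\sum_Y\prod_{(i,j)\in Y}q\big(hv-\im\pi h(k+j-i),h\big),
\]
and $Y$ has at most $m+k$ rows and $m-k$ columns.

We have $Z_k=\cO(1)$, and $|U_k|\le\rho^{|k|(|k|-1)/2}$ by \eqref{dec}. So the terms with $|k|>\sqrt s$ sum to $\cO(\e^{-cs})$. For $|k|\le\sqrt s$ we have $Z_k\simeq\mathcal Z_{-\im\pi}q(hv-\im\pi hk,h)$, and \eqref{shift} gives $E(v)U_k=E(v-\im\pi k)(1+\cO(\e^{-cs}))$. By Lemma \ref{ops},
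\begin{equation}\label{fdef}
f=\Psi+h^2\ln\mathcal Z_{-\im\pi}q\ \sim\ \sum_{g\ge0}f_g(\kappa)h^{2g}
\end{equation}
is an even symbol, real for real $\kappa$. Its coefficients do not depend on $\delta$, and $f_g(0)=0$ because $q(0,h)=0$. With $F(v)=B(v,s)\e^{s^2f(hv,h)}$ we have proved
\begin{equation}\label{DF}
D(s,v)=\sum_{|k|\le\sqrt s}F(v+\im\pi k)+\cO\big(\e^{-cs}|F(v)|\big),\qquad \sum_{|k|\le\sqrt s}|F(v+\im\pi k)|\le C|F(v)| .
\end{equation}

For a suitable $C$ and all $L\ge2$, both $|\ln(F/F_L)|$ and $\e^{-cs}$ are at most $(CL/s)^{2L-2}$; the first bound is \eqref{sym}. After enlarging $C$, this gives \eqref{main} without the factor $\min(1,|v|)$. The left side of \eqref{main} vanishes at $v=0$, since $B(\im\pi k,s)=0$ for $k\ne0$. Also $F_L$ has no zeros in $|v|\le1$. So the Schwarz lemma supplies the missing factor.

By \eqref{fdef} and Lemma \ref{ops},
\[
f_0=-2\int_0^\kappa\mathsf n_0\,\d\kappa',\qquad f_1=-2\int_0^\kappa\mathsf n_2\,\d\kappa'-\frac{\pi^2}{12}\mathsf n_0'-\sum_{j\ge1}\ln(1-q_0^j).
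\]
Formula \eqref{f0} is checked by differentiation, using \eqref{n02} and Legendre's relation. Write $\nq=\nq(1-z)$. By Proposition \ref{mid}, the first two terms of $f_1$ are $\frac16\ln\frac{4\kappa}{\pi(1-z)}-\frac1{24}\ln z$ and $-\frac16\ln\frac{4\pi\nq}\kappa$. Jacobi's formula
\[
\prod_{j\ge1}(1-\nq^{4j})=\Big(\frac{2\bK(1-z)}\pi\Big)^{\frac12}z^{\frac1{24}}\Big(\frac{1-z}{16\,\nq}\Big)^{\frac16}
\]
then gives \eqref{f1}. The expansions at $\kappa=0$ follow from \eqref{ell} and the power series of $\bK$ and $\nq$. This proves Theorem \ref{T1}.

For real $v$, Proposition \ref{triple} and \eqref{real} show that $D/F$ is bounded above and below, and that $\sum_{0<|k|\le\sqrt s}|F(v+\im\pi k)|\le C(v/s)^2F(v)$. So \eqref{main} with $L=2$ gives
\[
r(s,v)=s^2f_0(v/s)+f_1(v/s)+\cO\big((v+v^2)s^{-2}\big),\qquad 0\le v\le(1-\delta)s,
\]
and Corollary \ref{sharp} follows.

\section{The counting probabilities -- proof of Theorems \ref{T2} and \ref{T3}}\label{S6}

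By \eqref{prod} and \eqref{maya},
\begin{equation}\label{pn}
p_n=p_0\,\e^{2(u_0+\dots+u_{n-1})}\,S_n,\qquad S_n=\sum_Y\prod_{(i,j)\in Y}Q_{n+j-i},\qquad Q_j=\e^{2(u_j-u_{j-1})},
\end{equation}
where $Y$ has at most $n$ rows. The small parameter is $h=1/s$ in case (i) of Theorem \ref{T2}, and $h=1/n$ in case (ii).

\begin{lem}\label{Sn}
Up to $\cO(\e^{-c/h})$, $\ln S_n$ is an even symbol in $\xi=n/s\in[0,2/\pi)$ in case (i), and in $\sigma=s^2/n^2\in[0,\pi^2/4)$ in case (ii).
\end{lem}

\begin{proof}
Consider the window $|j-n|\le\epsilon/h$. In case (i), Proposition \ref{ends}(a) gives $Q_j=Q(jh,h)$, where
\[
Q(\xi,h)=\frac\xi8\exp\Big(s\big[\mathsf u(\xi+\tfrac h2,h)-\mathsf u(\xi-\tfrac h2,h)\big]\Big).
\]
In case (ii), we use $\lambda_j^\circ/\lambda_{j-1}^\circ=s^2j^2/(4j^2-1)^2$ and put $\mathsf A(t)=t\,\mathsf d(\sigma/t^2,h/t)$. Proposition \ref{ends}(b) gives $Q_j\simeq Q(jh,\sigma,h)$, where
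\[
Q(t,\sigma,h)=\frac{\sigma t^2}{(4t^2-h^2)^2}\exp\Big(n\big[\mathsf A(t+\tfrac h2)-\mathsf A(t-\tfrac h2)\big]\Big).
\]
In both cases $Q$ is an even symbol. Its leading term is $\e^{2\kappa_0'/\xi_0'}<1$, or $0$ at the endpoints $\xi=0$ and $\sigma=0$. So $Q_j\le\rho$ in the window. Moreover $Q_j<1$ for all $j$, and $Q_j\le\frac12$ for $j\ge Cs$.

Put $t_j=\e^{2(u_j-u_n)}$, and give a finite set $\mathcal S\subset\{0,1,\dots\}$ the weight $\prod_{j\in\mathcal S}t_j/\prod_{j<n}t_j$. Then $S_n$ is the total weight of the $n$-element sets. The total weight of all sets is $\prod_{j<n}(1+t_j^{-1})\prod_{j\ge n}(1+t_j)$. By the bounds on $Q_j$, this product is bounded, and the sum of $\min(t_j,t_j^{-1})$ outside the window is $\cO(\e^{-c/h})$. So the sets that differ from $\{0,\dots,n-1\}$ outside the window are negligible. The remaining diagrams have weight at most $\rho^{|Y|}$. Hence $S_n\simeq\mathcal Z_1Q$, evaluated at $nh$. In case (i) the restriction to $n$ rows is automatic, since $Q(0,h)=0$. Now apply Lemma \ref{ops}.
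\end{proof}

\subsection{Few particles}
Sum Proposition \ref{ends}(a) over $j<n$ and use \eqref{EM}. By \eqref{pn} and Lemma \ref{Sn},
\begin{equation}\label{fminus}
\ln\frac{p_n}{p_0}\simeq\ln\frac{\e^{2ns}G(1+n)}{(2\pi)^{n/2}(8s)^{n^2/2}}+s^2\int_0^{nh}\mathcal M_1\mathsf u\,\d\xi+\ln\mathcal Z_1Q(nh,h).
\end{equation}
In view of \eqref{gap}, part (i) and the last assertion of Theorem \ref{T2} follow once we show that $h^2(\ln p_0+\frac14\ln s)$ is an even symbol.

Let $\kappa=v/s$ be near a compact subinterval of $(0,1)$. By the Stirling series for $G$, we have $F(v)=s^{-1/3}\e^{s^2\varphi(\kappa,h)}$ with an even symbol $\varphi$. By \eqref{f0} and \eqref{ell}, $\varphi_0'=-2\xi_0$ and $\varphi_0''>0$. Let $\kappa_*(\xi,h)$ be the even symbol that solves $\varphi'=-2\xi$, and put $v_*=s\kappa_*(nh,h)$. Insert \eqref{DF} into
\[
p_n=\frac1\pi\int_{-\pi/2}^{\pi/2}D(s,v_*+\im y)\,\e^{2n(v_*+\im y)}\,\d y .
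\]
The shifted integrals join into a single one over $|y|\le\pi(\lfloor\sqrt s\rfloor+\frac12)$, and we obtain
\[
\frac{p_n}{F(v_*)\e^{2nv_*}}\simeq\frac1\pi\int\exp\Big(-y^2\int_0^1(1-t)\,\varphi''(\kappa_*+\im hty,h)\,\d t\Big)\d y .
\]
The right side is an even symbol in $\xi=nh$ with positive leading term. Indeed, the $k$th approximant in Lemma \ref{crit} is obtained by inserting partial sums and restricting to $|y|\le\sqrt k$.

So $h^2(\ln p_n+\frac13\ln s)$ agrees with an even symbol up to $\cO(\e^{-cs})$, for $nh$ in a fixed subinterval of $(0,2/\pi)$. By \eqref{fminus} and Stirling's series, the same holds for $h^2(\ln(p_n/p_0)+\frac1{12}\ln s)$. Hence $h^2(\ln p_0+\frac14\ln s)\simeq\mathsf g(nh,h)$ for an even symbol $\mathsf g$ and all such $n$. The left side does not depend on $n$, so by induction every coefficient of $\mathsf g$ is constant. This proves (i).

\subsection{Many particles}

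\begin{lem}\label{trace}
For every $s>0$ we have $\sum_{j\ge0}\ln(\lambda_j/\lambda_j^\circ)=-s^2/4$.
\end{lem}

\begin{proof}
We use the classical formulas $s\,\partial_s\ln\lambda_j=2\psi_j(1)^2$ and $\lim_{s\to0}\lambda_j/\lambda_j^\circ=1$; see \cite{F,Sl}. Let $\mathcal P_n$ be the kernel of the projection onto $\psi_0,\dots,\psi_{n-1}$. It suffices to prove that $2\mathcal P_n(1,1)=n^2-s^2/2+\cO(s^2/n)$ as $n\to\infty$, uniformly for bounded $s$.

Treat $s^2x^2$ as a perturbation of the Legendre operator, and integrate the resolvent series along the line $\Re\chi=n^2$. This line is at distance $n$ from the unperturbed eigenvalues $\chi=j(j+1)$. So the term of order $l\ge1$ in the projection has norm at most $C(s^2/n)^l$. The normalized Legendre polynomials are bounded by their value $\sqrt{j+1/2}$ at $1$, and $x^2$ couples $j$ only to $j$ and $j\pm2$. Hence the term of order $l$ involves only indices with $|j-n|\le2l$, and its kernel is at most $Cl(n+l)(s^2/n)^l$. The terms with $l\ge2$ therefore sum to $\cO(s^2/n)$.

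The term $l=0$ contributes $n^2/2$ to $\mathcal P_n(1,1)$. The term $l=1$ comes from the pairs $(n-2,n)$ and $(n-1,n+1)$ and their transposes. Each of the four contributes $\frac{s^2}4\cdot\frac{n}{-4n}(1+\cO(1/n))$.
\end{proof}

Since the series in Lemma \ref{trace} converges for every large $s$, Proposition \ref{ends}(b) forces $\mathsf d_0(0)=\mathsf d_0'(0)=\mathsf d_2(0)=0$. Let $h=1/n$ and $\sigma=s^2/n^2$. The coefficient $t^{1-2g}\mathsf d_{2g}(\sigma/t^2)$ of $h^{2g}$ in $\mathsf A(t)$ is then at most $C^{2g+1}(2g)!\,|t|^{-3}$ within a fixed distance of $[1,\infty)$. So Lemma \ref{ops} applies to $\mathsf A$ uniformly along this half-line, with an extra factor $|t|^{-3}$ in all bounds.

Truncate the expansion in Proposition \ref{ends}(b) at order $k=\lfloor\epsilon n\rfloor$ for every $j\ge n$. The errors $C^{k+1}k!\,N^{1-k}+\cO(\e^{-cN})$ sum to $\cO(\e^{-cn})$. By \eqref{EM},
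\[
\sum_{j\ge n}\ln\frac{\lambda_j}{\lambda_j^\circ}\simeq n\sum_{j\ge n}\mathsf A\big((j+\tfrac12)h\big)\simeq n^2\int_1^\infty\mathcal M_1\mathsf A\,\d t ,
\]
and the last integral is an even symbol in $\sigma$. By \eqref{pn}, $p_n=S_n\prod_{j<n}\lambda_j\prod_{j\ge n}(1-\lambda_j)$, and the last product is $1+\cO(\e^{-cn})$. Lemmas \ref{Sn} and \ref{trace} now give
\begin{equation}\label{fplus}
\ln p_n\simeq\sum_{j<n}\ln\lambda_j^\circ-\frac{s^2}4-n^2\int_1^\infty\mathcal M_1\mathsf A\,\d t+\ln\mathcal Z_1Q(1,\sigma,h).
\end{equation}
By \eqref{sym}, this proves part (ii) of Theorem \ref{T2}.

\subsection{Proof of Theorem \ref{T3}}
Choose $\delta$ so small that $|\kappa_0(z)|\le\frac14$ whenever $|\frac\pi2\xi_0(z)-1|\le2\delta$. Then choose $\epsilon$ so small that for $L=\lfloor\epsilon s\rfloor$ the remainders in Theorems \ref{T1} and \ref{T2} are $\cO(\e^{-cs})$.

Let $|\Re v|\le s/2$. In the strip $|\Im v|\le\pi/2$ we have $(\ln F)''=\cO(\ln s)$, and $\ln F$ is real on the real axis. So $|F(v)|\le s^CF(\Re v)\le Cs^CD(s,\Re v)$, and the claim follows from \eqref{main}.

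In the other two cases put $v'=\Re v$. By \eqref{prod}, the numbers $p_n\e^{-2nv'}/D(s,v')$ form the law of a sum of independent Bernoulli variables with odds $\e^{2(u_j-v')}$. Let $n_-=\lfloor(1-\delta)\frac{2s}\pi\rfloor$ and $n_+=\lceil(1+\delta)\frac{2s}\pi\rceil$. For large $s$ we have $u_{n_-}\le s/3$ and $u_{n_+}\ge-s/3$. If $v'>s/2$, the sum exceeds $n_-$ with probability at most $\sum_{j\ge n_-}\e^{2(u_j-v')}=\cO(\e^{-cs})$. If $v'<-s/2$, it is less than $n_+$ with probability at most $\sum_{j<n_+}\e^{-2(u_j-v')}=\cO(\e^{-cs})$.

So the terms of \eqref{D} omitted from $\mathcal A$ contribute $\cO(\e^{-cs})D(s,v')$. In the remaining terms, $p_{n,L}=p_n(1+\cO(\e^{-cs}))$ uniformly in $n$, by Theorem \ref{T2}. This completes the proof.

\end{document}
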